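\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}

\begin{document}

\begin{center}
{\LARGE On the transcendence of expansions\\[4pt] with logarithmic gaps.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\noindent{\footnotesize {\bf Abstract.}
We prove that an irrational number is transcendental if the positions $n$ of its
non-zero digits are sent, by an irrational rotation or $p$-adically, within
$o(1/\log n)$ of a finite set. This answers a question of Erd\H os for a class of
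sequences whose gaps can be as small as $(\log n)^{1+o(1)}$; the earlier gap criteria
need gaps of size $n^{1-o(1)}$. We also show that the transcendence of Hecke--Mahler
numbers survives arbitrary perturbations of size $o(1/\log n)$, and we obtain an
exponential lower bound for the height of algebraic irrationals in Cantor sets of
large base whose digits lie in a short arithmetic progression.}

{\footnotesize\tableofcontents}

\newpage

\section{Introduction, results.}

Let $b\geq 2$ be an integer and let $(a_n)_{n\geq1}$ be a bounded sequence of
integers. We consider the real number
\[\xi=\sum_{n\geq1}a_nb^{-n}.\]
If the $a_n$ are digits in base $b$ and $\xi$ is an algebraic irrational, one expects
$\xi$ to be normal. In particular, the integers $n_1<n_2<\cdots$ at which the digit is
not zero should never form a thin set. The following question is due to Erd\H os
(see \cite{Er,EG}).

\vspace{10pt}

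\noindent{\bf Problem.} {\em Let $n_1<n_2<\cdots$ be positive integers with
$\limsup n_k/k=\infty$. Is the number $\sum_k2^{-n_k}$ transcendental?}

\vspace{10pt}

In this article we give a positive answer, in every base, for the sequences that we
call ``concentrated''. A typical case is a sequence such that
$\|n_k\alpha\|\log n_k\to0$ for some irrational $\alpha$, where $\|\cdot\|$ is the
distance to the nearest integer. The problem in its full generality remains open; our
results do not apply, for instance, to $n_k=k^3$.

The two classical answers are the following. The first one is a consequence of
\cite{Ri} and the second one is in \cite{Er}.

\vspace{10pt}

\noindent{\bf Theorem 1 (Ridout, Erd\H os).} {\em The number $\sum_k2^{-n_k}$ is
transcendental if $\limsup n_{k+1}/n_k>1$, or if $\limsup n_k/k^t=\infty$ for every
$t>0$.}

\vspace{10pt}

The first criterion was refined by Bugeaud and Evertse \cite{BE}. The second one was
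given a quantitative form by Bailey, Borwein, Crandall and Pomerance \cite{BBCP}; see
\cite{KOT} for recent work in this direction. To yield transcendence, these criteria
need gaps $n_{k+1}-n_k$ of size $n_k^{1-o(1)}$ for infinitely many $k$. In a
concentrated sequence, all the gaps can be of size $(\log n_k)^{1+o(1)}$.

Another family of criteria, based on the subspace theorem, applies to expansions with
long repetitions, exact or approximate \cite{FM,AB,LOW,Ng}. It covers the expansions
having $O(n(\log n)^\eta)$ distinct blocks of length $n$, for $\eta<1/2$ \cite{St}.
We make no hypothesis of this kind, since the digits placed on a concentrated set can
be chosen freely.

For example, with square brackets denoting the integer part, the numbers
\[\sum_{\substack{n\geq2\\ \|n\sqrt2\|<(\log n)^{-2}}}2^{-n},\qquad
\sum_{\|n\pi\|<n^{-1/10}}10^{-n},\qquad
\sum_{k\geq1}3^{-k\,2^{[\sqrt{\log k}\,]}}\]
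are transcendental, and so are all their infinite subsums.

Let us describe the method. A concentrated set is, from some point on, close to an
arithmetic progression $\theta\ZZ$ with $\theta$ a large real number. Thus a tail of
$\xi$ is the value at $1/B$, with $B=b^\theta$, of a series $F(x)$ whose coefficients
are much smaller than $B$. If $\xi$ is algebraic, so is this tail, but its height is
exponentially large in a power of $B$. The main point of the proof is to get round
this large height. By the box principle, the minimal polynomial has a multiple whose
coefficients, written in base $B$, only have small digits. When we substitute $F(1/B)$
in it, no carry occurs for a long time, and the numerical equation becomes an
algebraic equation for $F(x)$, valid to a high order at $x=0$. A rationality criterion
then shows that this equation has a rational solution, which is impossible.

The transfer of a relation from a point close to $0$ to the functions themselves is a
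familiar principle, in Mahler's method \cite{Ma1,LP} and in the theory of
$G$-functions \cite{Bo}. Here $F$ satisfies no functional or differential equation.
Our rationality criterion is a finite form of a theorem of Fatou \cite{Fa}. We prove it
with the Hankel determinants of P\'olya \cite{Po} and Carlson \cite{Ca}, and with small
monic polynomials as in Szeg\H o \cite{Sz}; see \cite{BGNS} for a recent development of
the P\'olya--Carlson method. The proofs are self-contained and use neither Roth's
theorem nor its generalisations.

\subsection{The condition of ``concentration''.}

We treat two situations together. The pair $(\XX,\alpha)$ is one of the following.
\begin{enumerate}
\item $\XX=\RR/\ZZ$ with $|x|=\|x\|$, and $\alpha$ is irrational.
\item $\XX=\ZZ_p$ for a prime $p$, with the $p$-adic absolute value $|x|$, and
$\alpha=1$.
\end{enumerate}
Let $E$ be a non-empty finite subset of $\XX$. For $x\in\XX$ we write
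\[\delta(x)=\min_{\rho\in E}|x-\rho|.\]

\begin{Definition}{\em A set $\cA$ of positive integers is {\em concentrated at} $E$
if it is finite, or if
\[\delta(n\alpha)\log n\longrightarrow0\quad\mbox{ as }n\to\infty,\ n\in\cA.\]
It is {\em concentrated} if this holds for some choice of $\XX$, $\alpha$ and $E$.}
\end{Definition}

\begin{Definition}{\em A {\em step function with jumps in} $E$ is a map
$\varphi:\XX\to\ZZ$ such that $\varphi(x+y)=\varphi(x)$ whenever $|y|<\delta(x)$.}
\end{Definition}

On $\RR/\ZZ$, this means that $\varphi$ is constant on each arc of the complement of
$E$. No diophantine condition is imposed on $\alpha$ or on $E$.

\subsection{The main theorem and its consequences.}

\noindent{\bf Theorem 2.} {\em Let $b\geq2$ be an integer, let $(a_n)_{n\geq1}$ be a
bounded sequence of integers, and let $\varphi$ be a step function with jumps in $E$.
If the set
\[\{n\geq1:\ a_n\neq\varphi(n\alpha)\}\]
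is concentrated at $E$, then $\sum_na_nb^{-n}$ is rational or transcendental.}

\vspace{10pt}

The case $\varphi=0$ gives our answer to the problem.

\vspace{10pt}

\noindent{\bf Corollary 1.} {\em If $\cA$ is an infinite concentrated set and the
$a_n$ $(n\in\cA)$ are bounded positive integers, then $\sum_{n\in\cA}a_nb^{-n}$ is
transcendental. For every function $\Omega$ tending to infinity, there is a
concentrated set $\{n_1<n_2<\cdots\}$ with
\[n_{k+1}-n_k\leq\Omega(n_k)\log n_k\quad\mbox{ for all }k.\]}

\noindent{\bf Corollary 2.} {\em Let $\alpha$ be a real irrational number, let
$\rho\in\RR$, and let $(\varepsilon_n)$ be any real sequence with
$\varepsilon_n=o(1/\log n)$. For every integer $b\geq2$, the number
\[\sum_{n\geq1}[n\alpha+\rho+\varepsilon_n]\,b^{-n}\]
is transcendental.}

\vspace{10pt}

When all the $\varepsilon_n$ vanish, this is a value of a Hecke--Mahler series. Its
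transcendence is then known, even with $1/b$ replaced by any non-zero algebraic number
of the open unit disc; see \cite{Ma1,LP,FM,BL,LOW}.

We will deduce theorem 2 from an effective inequality. The {\em height} $H(\xi)$ of an
algebraic number is the largest absolute value of the coefficients of its minimal
polynomial over $\ZZ$.

\vspace{10pt}

\noindent{\bf Theorem 3.} {\em Let $D\geq2$ be an integer and let
$0<\kappa<\frac{2}{D(D+1)}$. There is an effectively computable $C=C(D,\kappa)$ with
the following property. Let $b\geq2$ and $N\geq C$ be integers, let $\theta>0$ be real,
put $B=b^\theta$, and suppose that
\begin{equation}
N^C\leq B\leq e^N,\qquad\mbox{and }\ \theta\in\ZZ\ \mbox{ or }\ b\leq N.
\label{eq:hyp}
\end{equation}
Then, for every algebraic number $\xi$ of degree $D$ with $H(\xi)\leq e^N$, and for all
integers $c_k$ with $|c_k|\leq B^\kappa$,
\[\Bigl|\xi-\sum_{k\geq0}c_k\,b^{-[k\theta]}\Bigr|>B^{-2N^{12}}.\]}

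Mahler \cite{Ma2} asked whether the middle-third Cantor set contains an algebraic
irrational. The answer is expected to be negative for every set defined by missing
digits. For $\theta\in\ZZ$, theorem 3 gives two partial results in this direction.

\vspace{10pt}

\noindent{\bf Corollary 3.} {\em Let $\xi\in(0,1)$ be algebraic of degree $D\geq2$.
\begin{enumerate}
\item Let $0<\kappa<\frac2{D(D+1)}$. There are effective constants $c,B_0>0$,
depending only on $D$ and $\kappa$, with the following property. If the digits of $\xi$
in an integer base $B\geq B_0$ lie in an arithmetic progression of integers with at
most $B^\kappa$ terms, then
\[H(\xi)\geq\exp(B^c).\]
\item Let $b\geq2$ be an integer. There is an effective $C'=C'(\xi,b)$ such that, for
all integers $N\geq C'$ and $q$ with $C'\log N\leq q\leq N$, the positions
$n\in(N,N^{14}]$ of the non-zero digits of $\xi$ in base $b$ do not all lie in one class
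modulo $q$.
\end{enumerate}}

For $D=2$, the first part applies to Cantor sets whose Hausdorff dimension is as close
to $1/3$ as we wish. The three corollaries are proved in section
\ref{section:corollaries} of the appendix.

\section{Algebraic tools.\label{section:algebraic}}

Until the end of section \ref{section:theorem3} we fix $D$ and $\kappa$ as in theorem 3,
and we define $\mu>0$ by
\begin{equation}
(D+2)\mu=1-\kappa\frac{D(D+1)}2.\label{eq:mu}
\end{equation}
We suppose that $N\geq C$ and that (\ref{eq:hyp}) holds, with $C$ large enough in terms
of $D$ and $\kappa$. All the conditions imposed on $C$ will be effective.

The {\em length} $L(G)$ of a polynomial $G$ is the sum of the absolute values of its
coefficients; we have $L(GG')\leq L(G)L(G')$. We write $\ord G$ for the order of
vanishing at $x=0$, with $\ord0=\infty$.

\subsection{A ring of expansions in base $B$.}

Since $B$ need not be an integer, we need a substitute for $\ZZ[x]$. For $k\geq0$ we
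put
\[\omega_k=b^{k\theta-[k\theta]},\qquad\Lambda_k=\omega_k\ZZ.\]
By (\ref{eq:hyp}) we have $1\leq\omega_k\leq N$. In particular, a non-zero element of
$\Lambda_k$ has absolute value at least $1$.

\begin{Definition}{\em We denote by $\cR$ the set of polynomials
$\sum_kG_kx^k\in\RR[x]$ with $G_k\in\Lambda_k$ for all $k$.}
\end{Definition}

If $\theta\in\ZZ$, then $\cR=\ZZ[x]$.

\begin{Lemma}
We have $\Lambda_j\Lambda_k\subset\Lambda_{j+k}$, and $\cR$ is a subring of $\QQ[Bx]$.
\label{lemma:ring}
\end{Lemma}
\noindent{\bf Proof.} The quotient
$\omega_j\omega_k/\omega_{j+k}=b^{[(j+k)\theta]-[j\theta]-[k\theta]}$ equals $1$ or
$b$. Moreover $\omega_kx^k=b^{-[k\theta]}(Bx)^k$.

\begin{Lemma}[Absence of carries.]
If $G\in\cR$ is not zero and $L(G)\leq B/2$, then
\[|G(1/B)|\geq\tfrac12B^{-\ord G}.\]
\label{lemma:carry}
\end{Lemma}
\noindent{\bf Proof.} Let $k=\ord G$. The term of degree $k$ contributes at least
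$B^{-k}$ in absolute value, and the other terms together at most $L(G)B^{-k-1}$.

\subsection{An equation with small digits.}

\begin{Proposition}
Let $p_0,\ldots,p_D$ be integers with $|p_j|\leq e^N$ and $p_D\neq0$. There exist a
real number $\lambda\neq0$ and polynomials $\Gamma_0,\ldots,\Gamma_D\in\cR$ of degree
less than $N$ such that, for $j=0,\ldots,D$,
\[\Gamma_j(1/B)=\lambda p_j,\qquad L(\Gamma_j)\leq N^2B^{1-j\kappa-\mu}.\]
\label{prop:digits}
\end{Proposition}
\noindent{\bf Proof.} We consider all the tuples $(\Gamma_0,\ldots,\Gamma_D)$ with
\[\Gamma_j=\sum_{k=0}^{N-1}\gamma_{j,k}\,\omega_kx^k,\qquad
\gamma_{j,k}\in\ZZ,\quad0\leq\gamma_{j,k}\leq B^{1-j\kappa-\mu}.\]
By (\ref{eq:mu}), their number is at least
\[\prod_{j=0}^DB^{N(1-j\kappa-\mu)}=B^{N(D+\mu)}.\]
We have $\Gamma_j(1/B)=\sum_k\gamma_{j,k}b^{-[k\theta]}\in[0,NB]$. Hence the $D$
numbers
\begin{equation}
b^{[N\theta]}\bigl(p_D\Gamma_j(1/B)-p_j\Gamma_D(1/B)\bigr),\qquad j=0,\ldots,D-1,
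\label{eq:forms}
\end{equation}
are integers of absolute value at most $2Ne^NB^{N+1}$. The vector that they form takes
at most $(5Ne^NB)^DB^{ND}$ values.

For $C$ large we have $B^{N\mu/2}\geq B^D$ and $B^{N\mu/2}>(5Ne^N)^D$. So two distinct
tuples give the same vector. We now denote their difference by
$(\Gamma_0,\ldots,\Gamma_D)$. It satisfies the required bounds, because
$\omega_k\leq N$. The numbers (\ref{eq:forms}) vanish for it, so that
$\Gamma_j(1/B)=\lambda p_j$ with $\lambda=\Gamma_D(1/B)/p_D$.

Some $\Gamma_j$ is not zero, and its length is at most $N^2B^{1-\mu}\leq B/2$. Lemma
\ref{lemma:carry} gives $\Gamma_j(1/B)\neq0$. Therefore $\lambda\neq0$.

\section{Analytic tools.}

Fatou's theorem says that an algebraic power series with integer coefficients which
converges in the unit disc is rational. We need a version for a polynomial that
satisfies an algebraic equation only up to a finite order. It is essential that this
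order be bounded by a power of the degree and of the logarithmic length of the
equation.

\subsection{A monic polynomial which is small away from one point.}

\begin{Lemma}
Let $0<\eta<1$, put $\sigma=\eta^2/100$, and let $J\geq\sigma^{-1}\log(8/\sigma)$ be an
integer. There is a monic polynomial $\psi_0$ of degree $J$, with all its roots in the
unit disc, such that
\[|\psi_0(w)|\leq1-\sigma/8\quad\mbox{ whenever }\ |w|\leq1,\ |w-1|\geq\eta/2.\]
\label{lemma:monic}
\end{Lemma}
\noindent{\bf Proof.} Put $\tau=1-\sigma$ and
\[\psi_0(w)=\frac{w^J-\tau^J}{w-\tau}\,(w-\tau+\sigma)
=(w^J-\tau^J)\Bigl(1+\frac\sigma{w-\tau}\Bigr).\]
This polynomial is monic of degree $J$, and its roots have modulus at most $\tau$. For
$w$ as in the statement we have $|w-\tau|\geq\eta/3$, hence $|w-\tau|^2\geq8\sigma$.
From $2\tau\Re(w-\tau)=|w|^2-\tau^2-|w-\tau|^2$ and $|w|^2-\tau^2\leq2\sigma$ we get
\[\Bigl|1+\frac\sigma{w-\tau}\Bigr|^2
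=1-\frac\sigma\tau+\frac{\sigma(|w|^2-\tau^2)/\tau+\sigma^2}{|w-\tau|^2}
\leq1-\sigma+\frac{4\sigma^2}{8\sigma}=1-\frac\sigma2.\]
Also $|w^J-\tau^J|\leq1+e^{-\sigma J}\leq1+\sigma/8$. Thus
$|\psi_0(w)|\leq(1+\sigma/8)(1-\sigma/4)\leq1-\sigma/8$.

\subsection{A rationality criterion for functions.}

\begin{Proposition}
Let $F\in\cR$ and $\Phi(x,T)=\sum_{j=0}^D\Gamma_j(x)T^j\in\cR[T]$. Suppose that
$\Gamma_D\neq0$, that $\Phi$ has no multiple root as a polynomial in $T$, and that
\[\deg\Gamma_j\leq N,\qquad L(F)\leq e^N,\qquad L(\Phi)\leq e^N,\qquad
\ord\Phi(x,F(x))\geq N^{12}.\]
Then $\Phi$ has a root $T$ in the field $\QQ(Bx)$.
\label{prop:fatou}
\end{Proposition}

We divide the proof into four steps, and we use the notations
\[\eta=\frac1{4DN},\qquad M=\exp(N^{1.1}),\qquad\ell=N^6,\qquad r=1-\frac1\ell,\qquad
F=\sum_kF_kx^k.\]

\subsubsection{A disc without branch points.}

Let $R\in\cR$ be the resultant of $\Phi$ and $\partial\Phi/\partial T$ with respect to
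$T$. It is not zero, it is divisible by $\Gamma_D$, and its degree is at most $2DN$.
The points of the unit circle at distance less than $2\eta$ from a given point lie in
an arc of length at most $2\pi\eta$. Since $2DN\cdot2\pi\eta<2\pi$, there is $\zeta$
with $|\zeta|=1$ such that $R$ has no zero in the disc $|x-\zeta|<2\eta$. In this disc
we have
\[\Phi(x,T)=\Gamma_D(x)\prod_{i=1}^D(T-z_i(x)),\qquad
R=\pm\Gamma_D^{2D-1}\prod_{i\neq j}(z_i-z_j),\]
with holomorphic functions $z_1,\ldots,z_D$.

Let $\cD$ be the closed disc $|x-\zeta|\leq\eta$. The leading coefficients of $R$ and
$\Gamma_D$ have absolute value at least $1$, and their zeros are at distance at least
$\eta$ from $\cD$. Hence, on $\cD$,
\[|R|\geq\eta^{2DN},\qquad|\Gamma_D|\geq\eta^N,\qquad
|\Gamma_j|\leq(1+\eta)^Ne^N\leq2e^N.\]
It follows that $|z_i|\leq1+2e^N\eta^{-N}$. The formula for $R$ then gives
$|z_i-z_j|\geq\exp(-O(N\log N))$ for $i\neq j$, with a constant depending only on $D$.
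As $N$ is large, we have on $\cD$:
\begin{equation}
|\Gamma_D|\geq1/M,\qquad|z_i|\leq M,\qquad|z_i-z_j|\geq1/M\quad(i\neq j).
\label{eq:roots}
\end{equation}

\subsubsection{Approximation of $F$ by one branch.}

Let $\cC_0$ be the arc of the circle $|x|=r$ which lies in $\cD$. The polynomial
$\Phi(x,F(x))$ has length at most $e^{(D+1)N}$ and order at least $\ell^2$. On $\cC_0$
we therefore have
\[\prod_{i=1}^D|F-z_i|\leq Me^{(D+1)N}r^{\ell^2}\leq e^{-\ell/2}.\]
So $\cC_0$ is covered by the $D$ closed sets on which $|F-z_i|\leq e^{-\ell/(2D)}$.
These sets are disjoint by (\ref{eq:roots}), and $\cC_0$ is connected. Thus one of the
branches, which we call $z$, satisfies
\begin{equation}
|F(x)-z(x)|\leq e^{-\ell/(2D)}\quad\mbox{ for all }x\in\cC_0.
\label{eq:branch}
\end{equation}

\subsubsection{An approximate recurrence.}

Let $\cC_1$ be the rest of the circle $|x|=r$. Let $\cC_2$ be the arc of the boundary
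of $\cD$ which lies in $|x|\geq r$; it has the same ends as $\cC_0$.

We apply lemma \ref{lemma:monic} with our $\eta$ and with $J=[N^{2.1}]$. This is
allowed, because $\sigma=(40DN)^{-2}$. We put $t=[N^{3.3}]$, $n=Jt\leq N^{5.4}$, and
\[\psi(w)=(r\zeta)^{-n}\psi_0(r\zeta w)^t=\sum_{j=0}^n\beta_jw^j.\]
Then $\beta_n=1$ and $r^{-n}\leq2$. For $x\in\cC_1\cup\cC_2$, the number $w=r\zeta/x$
satisfies $|w|\leq1$ and
\[|w-1|=\frac{|r\zeta-x|}{|x|}\geq\frac{\eta-1/\ell}{1+\eta}\geq\frac\eta2.\]
Consequently
\begin{equation}
|\psi(1/x)|\leq2e^{-\sigma t/8}\leq\exp(-N^{1.2})\quad\mbox{ on }\cC_1\cup\cC_2.
\label{eq:small}
\end{equation}
On $\cC_0$ we have $|\psi(1/x)|\leq2^{n+1}$, since the roots of $\psi_0$ lie in the
unit disc.

For $0\leq k\leq2\ell$, let
\[S_k=\sum_{j=0}^n\beta_jF_{k+j},\qquad g_k(x)=\psi(1/x)\,x^{-k-1}.\]
Then $2\pi{\rm i}S_k$ is the integral of $g_kF$ over the circle $|x|=r$. The function
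$g_kz$ is holomorphic near $\cD$, so its integrals over $\cC_0$ and $\cC_2$ agree.
Hence
\[2\pi{\rm i}\,S_k=\int_{\cC_1}g_kF\,dx+\int_{\cC_2}g_kz\,dx
+\int_{\cC_0}g_k\,(F-z)\,dx.\]
On the three arcs we have $|x|^{-k-1}\leq r^{-2\ell-1}\leq10$. From (\ref{eq:roots}),
(\ref{eq:branch}) and (\ref{eq:small}) we obtain
\begin{equation}
|S_k|\leq10\Bigl((e^N+M)\exp(-N^{1.2})+2^{n+1}e^{-\ell/(2D)}\Bigr)\leq\frac1M.
\label{eq:recurrence}
\end{equation}

\subsubsection{Proof of proposition \ref{prop:fatou}.}

We consider the Hankel matrix
\[(F_{k+j}),\qquad0\leq k\leq\ell,\quad0\leq j<2n.\]
For $i=n-1,n-2,\ldots,0$ in this order, we replace the column of index $n+i$ by
$(S_{k+i})_k$. Since $\beta_n=1$, each operation adds to a column a combination of
earlier ones, and the minors of order $2n$ do not change. By (\ref{eq:recurrence}),
their absolute values are at most
\[(2n)!\,e^{nN}M^{-n}<1.\]
By lemma \ref{lemma:ring}, the minor formed with the rows $k_1,\ldots,k_{2n}$ belongs
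to $\Lambda_m$, where $m=k_1+\cdots+k_{2n}+n(2n-1)$. So all these minors vanish.

The matrix $(F_{k+j}B^{-k-j})$ has the same rank as the Hankel matrix, and its entries
are rational. Thus there are rational numbers $y_0,\ldots,y_{2n-1}$, not all zero, with
\[\sum_{j=0}^{2n-1}y_jB^{-j}F_{k+j}=0\qquad(0\leq k\leq\ell).\]
Put $A=\sum_jy_j(Bx)^{2n-1-j}$. These relations say that the coefficient of
$x^{k+2n-1}$ in $AF$ vanishes for $0\leq k\leq\ell$. Let $U$ be the part of $AF$ of
degree less than $2n-1$. Then $A,U\in\QQ[Bx]$, $A\neq0$ and $\ord(AF-U)\geq\ell$.
Therefore
\[\sum_{j=0}^D\Gamma_jU^jA^{D-j}\equiv A^D\,\Phi(x,F)\equiv0\pmod{x^\ell}.\]
The left-hand side has degree at most $N+2nD<\ell$, so it is zero. This means that
$\Phi(x,U/A)=0$, and the proposition is proved.

\section{End of proof of theorems 2 and 3.}

\subsection{Proof of theorem 3.\label{section:theorem3}}

Put $K=N^{12}$, and suppose by contradiction that
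$|\xi-\sum_kc_kb^{-[k\theta]}|\leq B^{-2K}$. The polynomial
\[F=\sum_{k<3K}c_k\,\omega_kx^k\in\cR\]
satisfies $L(F)\leq3N^{13}B^\kappa\leq B/2$. The terms with $k\geq3K$ contribute at
most $\sum_{k\geq3K}NB^{\kappa-k}\leq B^{-2K}$ to the series. Hence
\begin{equation}
|\xi-F(1/B)|\leq2B^{-2K}.\label{eq:close}
\end{equation}

Let $P=\sum_jp_jT^j$ be the minimal polynomial of $\xi$ over $\ZZ$. We take $\lambda$
and the $\Gamma_j$ from proposition \ref{prop:digits}, and we put
\[\Phi(x,T)=\sum_{j=0}^D\Gamma_j(x)T^j,\qquad G(x)=\Phi(x,F(x))\in\cR.\]
Then $\Phi(1/B,T)=\lambda P(T)$. As $\lambda\neq0$, we have $\Gamma_D\neq0$, and the
discriminant of $\Phi$ with respect to $T$ is not zero. Both $L(\Phi)$ and $L(G)$ are
at most
\[\sum_{j=0}^DN^2B^{1-j\kappa-\mu}(3N^{13}B^\kappa)^j
\leq(D+1)3^DN^{13D+2}B^{1-\mu}\leq B/2,\]
because $B\geq N^C$.

The numbers $\xi$ and $F(1/B)$ lie in the disc $|T|\leq B$, where the derivative of
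$\Phi(1/B,T)$ is bounded by $DB^D$. Since $\Phi(1/B,\xi)=0$, inequality
(\ref{eq:close}) gives
\[|G(1/B)|\leq2DB^{D-2K}<\tfrac12B^{-K}.\]
By lemma \ref{lemma:carry}, $\ord G>K$.

As $B\leq e^N$, all the hypotheses of proposition \ref{prop:fatou} hold. So $\Phi$ has
a root $U/A$, and we may take $U$ and $A$ coprime in $\QQ[Bx]$. The numbers $u=U(1/B)$
and $a=A(1/B)$ are rational and not both zero. Setting $x=1/B$ in
$\sum_j\Gamma_jU^jA^{D-j}=0$, we find
\[\sum_{j=0}^Dp_ju^ja^{D-j}=0.\]
This is impossible, since $p_D\neq0$ and $P$ has no rational root. Theorem 3 is
proved.

\subsection{Looking for a real period.}

The next lemma places a concentrated set near an arithmetic progression.

\begin{Lemma}
Let $0<\varepsilon<1$ and put $c=([1/\varepsilon]+1)^{\#E}$. There are arbitrarily
large real numbers $\theta$ such that
\[\|n/\theta\|\leq\varepsilon+c\,\theta\,\delta(n\alpha)\quad\mbox{ for all }n\geq1.\]
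\label{lemma:period}
\end{Lemma}
\noindent{\bf Proof.} Suppose first that $\XX=\RR/\ZZ$, and let $Q\geq2$ be an integer.
The box principle gives an integer $q$ with
\[1\leq q\leq cQ,\qquad\|q\alpha\|\leq1/Q,\qquad
\|q\rho\|\leq\varepsilon\quad(\rho\in E).\]
Put $\theta=1/\|q\alpha\|$. Then $\theta\geq Q$, $q\leq c\theta$ and
$q\alpha\equiv\pm1/\theta$ modulo $1$. Thus
\[\|n/\theta\|=\|qn\alpha\|\leq\varepsilon+q\,\delta(n\alpha)
\leq\varepsilon+c\,\theta\,\delta(n\alpha).\]

Suppose now that $\XX=\ZZ_p$, and let $Q$ be a power of $p$. For each $\rho\in E$ we
choose an integer $\rho'\equiv\rho$ modulo $Q$. The box principle gives an integer $q$
with $1\leq q\leq c$ and $\|q\rho'/Q\|\leq\varepsilon$ for all $\rho\in E$. Put
$\theta=Q/q\geq Q/c$. If $\delta(n)\leq1/Q$, then $n$ is congruent to some $\rho'$
modulo $Q$, and $\|n/\theta\|\leq\varepsilon$. Otherwise $c\,\theta\,\delta(n)>1$, and
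the inequality is trivial.

\subsection{Proof of theorem 2.}

Suppose that $\xi=\sum_na_nb^{-n}$ is algebraic of degree $D\geq2$, and let $\cA$ be
the set of the $n$ with $a_n\neq\varphi(n\alpha)$. We put
\[\kappa=\frac1{D(D+1)},\qquad\varepsilon=\frac\kappa{10},\qquad C=C(D,\kappa).\]
We let $\theta$ tend to infinity through the values given by lemma
\ref{lemma:period}. The implied constants below do not depend on $\theta$. Put
\[B=b^\theta,\qquad N=[B^{1/C}],\qquad m=[\sqrt N].\]
For $\theta$ large, $N\geq C$ and (\ref{eq:hyp}) holds. Moreover $\theta=O(\log m)$.

We choose an integer $s$ with $1\leq s\leq m$ and $|s\alpha|=O(1/m)$. On $\RR/\ZZ$ we
use Dirichlet's theorem, and on $\ZZ_p$ we take the largest power of $p$ not exceeding
$m$. Put
\[d_n=a_{n+s}-a_n.\]
Let $n>m$ be such that $d_n\neq0$. Then $n\in\cA$, or $n+s\in\cA$, or
$\varphi(n\alpha+s\alpha)\neq\varphi(n\alpha)$. In the last case
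$\delta(n\alpha)\leq|s\alpha|$. Since $\cA$ is concentrated at $E$, we have in all
three cases
\[\delta(n\alpha)\leq|s\alpha|+o(1/\log m)=o(1/\theta),\]
uniformly in $n$. For $\theta$ large, lemma \ref{lemma:period} gives
$\|n/\theta\|\leq2\varepsilon$. If $k(n)\geq0$ is the integer nearest to $n/\theta$, we
get
\begin{equation}
\bigl|n-[k(n)\theta]\bigr|\leq h,\quad\mbox{ where }h=[2\varepsilon\theta]+2.
\label{eq:near}
\end{equation}

We now consider the number
\[\xi'=b^h\sum_{n>m}d_nb^{-n}=b^h\bigl((b^s-1)\xi+vb^{-m}\bigr),\]
where $v$ is an integer with $v=O(b^{m+s})$. It is algebraic of degree $D$, and
\[H(\xi')\leq\exp(O(m+h))\leq e^N\]
for $\theta$ large. Grouping the terms according to the value of $k(n)$, we can also
write
\[\xi'=\sum_{k\geq0}c_k\,b^{-[k\theta]},\qquad
c_k=\sum_{\substack{n>m,\ d_n\neq0\\ k(n)=k}}d_n\,b^{\,h+[k\theta]-n}.\]
By (\ref{eq:near}), the exponents of $b$ in $c_k$ are distinct integers between $0$ and
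$2h$. So $c_k$ is an integer and $c_k=O(b^{2h})=O(B^{4\varepsilon})$, uniformly in $k$.
For $\theta$ large we have $|c_k|\leq B^\kappa$ for all $k$. This contradicts theorem
3, applied to $\xi'$, and theorem 2 is proved.

\section{Appendix.}

We deduce the corollaries, and then we list some questions that the method leaves
open.

\subsection{Proof of the corollaries 1, 2, 3.\label{section:corollaries}}

\noindent{\bf Proof of corollary 1.} We put $a_n=0$ for $n\notin\cA$. By theorem 2
with $\varphi=0$, it is enough to show that $\xi=\sum_na_nb^{-n}$ is irrational. If
$v\xi\in\ZZ$ for an integer $v\geq1$, then $v\sum_{j\geq1}a_{n+j}b^{-j}$ is a positive
integer for every $n$. But $(n\alpha)$ is equidistributed in $\XX$, so $\cA$ has
density zero and has arbitrarily long gaps. The sum above therefore takes arbitrarily
small values, a contradiction.

For the second assertion we may suppose that $\Omega(n)\leq\log n$. We start with a
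large $n_1$. Given $n_k$, we put $l_k=[\Omega(n_k)\log n_k]$, and we take for $n_{k+1}$
an integer of $(n_k,n_k+l_k]$ which is divisible by the largest power of $2$ not
exceeding $l_k$. Then $n_{k+1}\leq2n_k$, and in $\ZZ_2$ we have
\[|n_{k+1}|\log n_{k+1}\leq\frac{2\log(2n_k)}{l_k}\longrightarrow0.\]
So the sequence is concentrated at $\{0\}\subset\ZZ_2$.

\vspace{10pt}

\noindent{\bf Proof of corollary 2.} Put $u_n=[n\alpha+\rho+\varepsilon_n]$,
$\xi=\sum_{n\geq1}u_nb^{-n}$ and $a_n=u_{n+1}-u_n$. The sequence $(a_n)$ is bounded and
$\sum_na_nb^{-n}=(b-1)\xi-u_1$. The map
\[\varphi(x)=[x+\alpha+\rho]-[x+\rho]\]
is a step function on $\RR/\ZZ$ with jumps in $E=\{-\rho,-\rho-\alpha\}$. If
$a_n\neq\varphi(n\alpha)$, then $u_i\neq[i\alpha+\rho]$ for $i=n$ or $i=n+1$, so that
$\delta(n\alpha)\leq\max(|\varepsilon_n|,|\varepsilon_{n+1}|)$. By theorem 2, $\xi$ is
rational or transcendental.

Suppose that $v\xi\in\ZZ$ for an integer $v\geq1$. Then the numbers
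$t_n=\sum_{j\geq1}u_{n+j}b^{-j}$ satisfy $vt_n\in\ZZ$. We choose an integer $i\geq1$
with $b^i>2v(b-1)$, and then $\tau\in(0,1/6)$ with $\|j\alpha\|>3\tau$ for
$1\leq j\leq i$. There are arbitrarily large $n,n'$, and integers $w,w'$, such that
\[(n+i)\alpha+\rho-w\in(-2\tau,-\tau),\qquad(n'+i)\alpha+\rho-w'\in(\tau,2\tau).\]
We take them so large that $|\varepsilon_l|<\tau$ for $l>\min(n,n')$. For all
$j\geq1$ we then have
\[u_{n+j}=w+[(j-i)\alpha-x_j],\qquad u_{n'+j}=w'+[(j-i)\alpha+x_j'],\]
with $x_j,x_j'\in(0,3\tau)$. Hence $u_{n'+j}-u_{n+j}-(w'-w)$ equals $0$ for $j<i$,
equals $1$ for $j=i$, and equals $0$ or $1$ for $j>i$. It follows that
\[b^{-i}\leq t_{n'}-t_n-\frac{w'-w}{b-1}\leq2b^{-i}.\]
Multiplying by $v(b-1)$, we find an integer strictly between $0$ and $1$. So $\xi$ is
irrational, and hence transcendental.

\vspace{10pt}

\noindent{\bf Proof of corollary 3.} (1) At least two distinct digits occur, because
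$\xi$ is irrational. So the $k$-th digit can be written $u+vc_k$, with integers
$0\leq u<B$, $1\leq v<B$ and $0\leq c_k\leq B^\kappa$. The number
\[\xi'=\frac1v\Bigl(\xi-\frac u{B-1}\Bigr)=\sum_{k\geq1}c_kB^{-k}\]
has degree $D$, and $H(\xi')\leq B^{O(1)}H(\xi)$ with a constant depending only on $D$.
We apply theorem 3 with $b=B$, $\theta=1$ and $N=[B^{1/C}]$. For $B$ large it shows
that $H(\xi')>e^N$. The assertion follows with $c=1/(2C)$.

(2) Let $a_n$ be the digits of $\xi$. Suppose that the positions in question are all
congruent to $h$ modulo $q$, where $0\leq h<q$. Put $B=b^q$ and
$\xi'=b^h\sum_{n>N}a_nb^{-n}$. There are integers $0\leq c_k<b$ with
\[\Bigl|\xi'-\sum_{k\geq0}c_kB^{-k}\Bigr|\leq b^{\,q-N^{14}}.\]
The number $\xi'$ has degree $D$. For a suitable integer $C_1=C_1(\xi,b)$, both
$H(\xi')$ and $B$ are at most $e^{C_1N}$. If $C'$ is large, theorem 3 applies with
$\kappa=1/(D(D+1))$, $\theta=q$, and $C_1N$ in place of $N$. It gives
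\[N^{14}-q<2q(C_1N)^{12},\]
which is false for $q\leq N$ and $N$ large.

\subsection{Other problems.}

\noindent{\bf Problem (1).} Prove theorem 2 under the sole assumption that
$\delta(n\alpha)\to0$ along the exceptional set. The logarithm comes from the condition
$B\geq N^C$ in theorem 3, which prevents carries in the first $N^{12}$ digits of the
powers of $F(1/B)$.

\vspace{10pt}

\noindent{\bf Problem (2).} Replace $1/b$ by an arbitrary algebraic number of the
punctured open unit disc. The count in proposition \ref{prop:digits} and the bound in
lemma \ref{lemma:carry} fit together because the height of $b$ equals its absolute
value.

\vspace{10pt}

\noindent{\bf Problem (3).} Treat the union of two sets which are concentrated for two
different rotations. In general, lemma \ref{lemma:period} gives no period $\theta$
which suits both of them.

{\small
\begin{thebibliography}{99}

\bibitem{AB} B. Adamczewski, Y. Bugeaud. {\em On the complexity of algebraic numbers I.
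Expansions in integer bases.} Ann. of Math. 165 (2007), 547--565.

\bibitem{BBCP} D. H. Bailey, J. M. Borwein, R. E. Crandall, C. Pomerance. {\em On the
binary expansions of algebraic numbers.} J. Th\'eor. Nombres Bordeaux 16 (2004),
487--518.

\bibitem{BGNS} J. P. Bell, K. Gunn, K. D. Nguyen, J. C. Saunders. {\em A general
criterion for the P\'olya--Carlson dichotomy and application.} arXiv:2206.00862.

\bibitem{Bo} E. Bombieri. {\em On $G$-functions.} In: Recent progress in analytic
number theory, vol. 2, Academic Press (1981), 1--67.

\bibitem{BE} Y. Bugeaud, J.-H. Evertse. {\em On two notions of complexity of algebraic
numbers.} Acta Arith. 133 (2008), 221--250.

\bibitem{BL} Y. Bugeaud, M. Laurent. {\em Transcendence and continued fraction
expansion of values of Hecke--Mahler series.} Acta Arith. 209 (2023), 59--90.

\bibitem{Ca} F. Carlson. {\em \"Uber Potenzreihen mit ganzzahligen Koeffizienten.}
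Math. Z. 9 (1921), 1--13.

\bibitem{Er} P. Erd\H os. {\em Some problems and results on the irrationality of the
sum of infinite series.} J. Math. Sci. 10 (1975), 1--7.

\bibitem{EG} P. Erd\H os, R. L. Graham. {\em Old and new problems and results in
combinatorial number theory.} Monographies de L'Enseignement Math\'ematique 28 (1980).

\bibitem{Fa} P. Fatou. {\em S\'eries trigonom\'etriques et s\'eries de Taylor.} Acta
Math. 30 (1906), 335--400.

\bibitem{FM} S. Ferenczi, C. Mauduit. {\em Transcendence of numbers with a low
complexity expansion.} J. Number Theory 67 (1997), 146--161.

\bibitem{KOT} H. Kaneko, S. Oshima, T. Tsurumaki. {\em An extension of algebraic
independence of special values for non-lacunary power series.} arXiv:2609.15590.

\bibitem{LP} J. H. Loxton, A. J. van der Poorten. {\em Arithmetic properties of certain
functions in several variables III.} Bull. Austral. Math. Soc. 16 (1977), 15--47.

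\bibitem{LOW} F. Luca, J. Ouaknine, J. Worrell. {\em Transcendence of Hecke--Mahler
series.} Bull. London Math. Soc. 57 (2025).

\bibitem{Ma1} K. Mahler. {\em Arithmetische Eigenschaften der L\"osungen einer Klasse
von Funktionalgleichungen.} Math. Ann. 101 (1929), 342--366.

\bibitem{Ma2} K. Mahler. {\em Some suggestions for further research.} Bull. Austral.
Math. Soc. 29 (1984), 101--108.

\bibitem{Ng} Q.-K. Nguyen. {\em Transcendence and measures via the refined Diophantine
exponent.} arXiv:2605.30606.

\bibitem{Po} G. P\'olya. {\em \"Uber Potenzreihen mit ganzzahligen Koeffizienten.}
Math. Ann. 77 (1916), 497--513.

\bibitem{Ri} D. Ridout. {\em Rational approximations to algebraic numbers.} Mathematika
4 (1957), 125--131.

\bibitem{St} R. Stephan. {\em The Evertse--Ferretti interval result for a set of
weights, and the exponent $1/2$ in three complexity bounds.} arXiv:2611.16536.

\bibitem{Sz} G. Szeg\H o. {\em \"Uber Potenzreihen mit endlich vielen verschiedenen
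Koeffizienten.} Sitzungsber. Preuss. Akad. Wiss. (1922), 88--91.

\end{thebibliography}}

\end{document}
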